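# Non-Regular Parameter Inference for Degenerate Diffusion Processes with Hidden Smooth Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ergodic hypo-elliptic diffusions with smooth periodic coefficients, in which the unknown parameter drives a hidden, noise-free block of coordinates. For drift parameters of partially observed ergodic diffusions, existing theory gives the rate $\sqrt T$ and Gaussian limits. We show that both can fail, and determine what replaces them. Let $\kappa$ be the positive zero of the moment Lyapunov function of the hidden dynamics. The optimal rate is $\sqrt T$ if $\kappa>2$, $\sqrt{T\log T}$ if $\kappa=2$, and $T^{1/\kappa}$ if $\kappa<2$. The posterior mean attains it. For $\kappa<2$ local asymptotic normality fails. If, in addition, the parameter or the hidden block is scalar, we identify the limit experiment, which is self-similar and of Poisson type, and prove that the posterior mean is asymptotically efficient. For additive noise the results extend to high-frequency samples. All three regimes occur for two coupled Kuramoto oscillators, for which $\kappa$ is explicit.

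## 1. Introduction

This paper asks how accurately one can estimate the dynamics of the unobserved, noise-free coordinates of a hypo-elliptic diffusion. In a Stochastic Differential Equation (SDE) with a singular diffusion matrix, the coordinates driven directly by noise are called *rough* and the others *smooth*. If all coordinates are sampled at high frequency over $[0,T]$, the parameters of the smooth coordinates can be estimated much faster than $\sqrt T$. In applications only some coordinates are recorded. One would then expect smoothness and ergodicity to restore the rate $\sqrt T$ and a Gaussian limit. We show that they need not.

### 1.1 Class of Diffusion Models

We consider
$$
\begin{aligned}
dY_t&=\{a(Y_t)+\sigma(Y_t)\,u(Y_t,Z_t)\}\,dt+\sigma(Y_t)\,dW_t,\\
dZ_t&=f(Y_t,Z_t,\theta)\,dt,\qquad (Y_0,Z_0)=x=(y,z).
\end{aligned}\tag{Hid}
$$
The block $Y_t\in\mathbb R^k$ is observed, and the block $Z_t\in(\mathbb R/2\pi\mathbb Z)^m$ is hidden. The Brownian motion $W$ is $d$-dimensional, and $\sigma(y)$ is a $k\times d$ matrix of rank $d$. All coefficients are smooth and $2\pi$-periodic in $(y,z)$, so we view $X=(Y,Z)$ as a diffusion on a torus $M$. The parameter ranges over a compact convex set $\Theta\subset\mathbb R^q$, and the true value $\theta^\dagger$ is an interior point.

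We allow $k>d$, so $Y$ may have smooth coordinates too. Coordinates that can be recovered by differentiating the record are counted as part of $Y$.

### 1.2 A Motivating Class of Models

The standard model for two interacting oscillators is the Kuramoto pair
$$
dY_t=\gamma_1\sin(Z_t-Y_t)\,dt+\sigma\,dW_t,\qquad
dZ_t=\{\omega+\gamma_2\sin(Y_t-Z_t)\}\,dt. \tag{K}
$$
One records the noisy phase $Y$ and wants the frequency and coupling $\theta=(\omega,\gamma_2)$ of the hidden one. The model is analytic, hypo-elliptic and uniformly ergodic. Nevertheless, for $0<\gamma_1<\gamma_2$ the optimal rate turns out to be $T^{\gamma_2/(\gamma_1+\gamma_2)}$, and the log-likelihood ratios have non-Gaussian limits.

### 1.3 Related Works and Objectives

For $n$ complete observations with step $\Delta_n$, asymptotically normal contrast estimators were obtained by Ditlevsen and Samson (2019), Gloter and Yoshida (2021), and Iguchi, Beskos and Graham (2023). Iguchi and Beskos (2023) weakened the design condition. Iguchi, Beskos and Graham study partial observations through examples and simulations, and leave their analytical theory open. That question is our starting point.

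The available results for partial observations fall into three groups.

- Samson and Thieullen (2012), Gloter and Gobet (2008), and Fukasawa and Ogihara (2020) treat integrated diffusions.
- Holbach (2019) and Höpfner (2020) allow hidden noise-free variables, but estimate parameters of the noisy equation.
- For hidden processes with their own noise, $\sqrt T$-normality is known in finite-state models (Chigansky, 2009) and linear models (Gaudlitz and Gökalp, 2026). Ekren and Nadtochiy (2024) prove consistency for nonlinear elliptic models on a torus.

The discrete-time analogues of (Hid) are observation-driven models. Their normality theory assumes that the derivative of the hidden state in $\theta$ has enough moments (Straumann and Mikosch, 2006; Wintenberger, 2013). Our main interest is in what happens when it does not.

Our contributions are as follows.

1. We find the optimal rate in (Hid), for all dimensions $m$ and $q$, and an estimator that attains it (Theorem 1).
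2. For $\kappa<2$ we show that local asymptotic normality (LAN) fails, and we identify the limit experiment when $\min(m,q)=1$ (Theorem 2).
3. We prove that the posterior mean is locally asymptotically minimax in that setting, and that the hidden initial state need not be known (Theorem 3).
4. We transfer these results to high-frequency data (Theorem 4), and verify every assumption for (K) (Proposition 1).

| Work | Data | Drift parameter of | Rate | Limit |
|---|---|---|---|---|
| Iguchi, Beskos and Graham (2023) | complete | smooth blocks | $\sqrt{n/\Delta_n}$, $\sqrt{n/\Delta_n^3}$ | Gaussian |
| Samson and Thieullen (2012) | partial | rough block | $\sqrt T$ | Gaussian |
| Gaudlitz and Gökalp (2026) | partial | observed block | $\sqrt T$ | Gaussian |
| This paper, $\kappa<2$ | partial | hidden smooth block | $T^{1/\kappa}$ | Poisson type |

Several ingredients are borrowed. Power tails for linear random recursions are due to Kesten (1973), and we use a telescoping identity of Goldie (1991). Our Lyapunov functions near the diagonal follow Baxendale and Stroock (1988). Power laws for the separation of mismatched systems are known in physics (Pikovsky, 1992; Goldobin and Pikovsky, 2005), and the exponent in Theorem 1 resembles the singularity of Derrida and Hilhorst (1983). Infinitely divisible experiments are treated by Janssen, Milbrodt and Strasser (1985). We are not aware of earlier rate or limit theorems of the present kind for diffusions.

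Section 2 gives the assumptions, Section 3 the results, and Section 4 the open questions. All proofs are in the Appendix.

**Notation.** $P_{\theta,x}$, or $P_\theta$, is the law of the record $(Y_t)_{t\ge0}$, and $P^T_\theta$ is its restriction to $[0,T]$. We write $\mathrm{KL}$ for Kullback–Leibler divergence and $d_H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. For positive weights $\alpha_j$ with sum one,
$$
\mathcal D_\alpha(P_1,\dots,P_N)=1-\int\prod_j(dP_j)^{\alpha_j}.
$$
Constants $c,C>0$ may change from line to line, and $\lesssim$ means $\le C\times$.

## 2. Hypo-Elliptic SDEs with a Hidden Block

### 2.1 Hörmander's Condition and the Moment Lyapunov Function

Put $A=\partial_zf$. With the observed path held fixed, the derivatives of $Z_t$ in $z$ and in $\theta$ solve
$$
\dot J_t=A(X_t)J_t,\quad J_0=I;\qquad \dot V_t=A(X_t)V_t+\partial_\theta f(X_t),\quad V_0=0 .
$$
Define the direction process by $\xi_t=(X_t,J_tv/|J_tv|)\in M\times S^{m-1}$ if $m\ge2$, and by $\xi_t=X_t$ if $m=1$.

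**(C1)** For each $\theta$, the process $(X_t,J_tv)$ on $M\times(\mathbb R^m\setminus\{0\})$ satisfies the parabolic Hörmander condition. Moreover, $\xi$ has a strictly positive transition density at some time $t_0$.

Under (C1), the Feynman–Kac operators $\psi\mapsto E[|J_tv|^p\psi(\xi_t)]$, $|v|=1$, are compact and strictly positive for $t\ge t_0$. The Krein–Rutman theorem and hypo-ellipticity then give the following standard facts (Arnold and Kliemann, 1987; Baxendale and Stroock, 1988). The *moment Lyapunov function*
$$
\Lambda_\theta(p)=\lim_{t\to\infty}t^{-1}\log E_\theta|J_tv|^p
$$
exists and does not depend on $(x,v)$. There is a smooth $\psi_p>0$ such that $H_p(x,v)=|v|^p\psi_p(\xi)$ is an eigenfunction of the generator of $(X_t,J_tv)$, with eigenvalue $\Lambda_\theta(p)$.

### 2.2 Conditions on the Class (Hid)

Let $Z^{\theta,z}$ be the solution of $\dot Z=f(Y,Z,\theta)$, $Z_0=z$, along the observed path.

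**(C2)** For each $\theta$, the function $\Lambda_\theta$ has a positive zero $\kappa(\theta)$.

**(C3)** For all $\theta,y,z,z'$ and $\eta>0$, the paths $Z^{\theta,z}$ and $Z^{\theta,z'}$ come within distance $\eta$ of each other with positive probability.

**(C4)** For each $y$, the map $(\theta,z)\mapsto P_{\theta,(y,z)}$ is injective.

**(C5)** Under $\theta^\dagger$, the stationary version of $Vw$ is unbounded for every $w\in\mathbb R^q\setminus\{0\}$.

By Lemma 1, $\Lambda_\theta$ is strictly convex and $V$ has a stationary version. Thus (C2) says that the hidden dynamics contract on average but sometimes expand. Condition (C3) is a controllability requirement, and (C4) is identifiability. Condition (C5) excludes, for instance, parameters that merely change the hidden coordinates. We assume (C1)–(C5) throughout and write $\kappa=\kappa(\theta^\dagger)$.

## 3. Parameter Inference for Class (Hid)

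### 3.1 Continuous Observation Regime

#### 3.1.1 Estimator

The process $\Xi_t=W_t+\int_0^tu(X_s)ds$ is a function of the record, since $\sigma$ has full column rank. The likelihood is
$$
\mathscr L_T(\theta,z)=\exp\Big(\int_0^Tu(Y_t,Z^{\theta,z}_t)^\top d\Xi_t-\tfrac12\int_0^T|u(Y_t,Z_t^{\theta,z})|^2dt\Big).
$$
Evaluating it requires only the solution of an ordinary differential equation. Let $\tilde\theta_T$ be the posterior mean for a continuous positive prior density on $\Theta$. We take $z$ as known until Theorem 3(c).

#### 3.1.2 Asymptotic Results

Define a modulus $K$ and a rate $\varepsilon=\varepsilon_T$ by

| | $\kappa<2$ | $\kappa=2$ | $\kappa>2$ |
|---|---|---|---|
| $K(\delta)$ | $\delta^\kappa$ | $\delta^2\log(e+1/\delta)$ | $\delta^2$ |
| $\varepsilon$ | $T^{-1/\kappa}$ | $(T\log T)^{-1/2}$ | $T^{-1/2}$ |

Below, $\theta_T$ is any family of parameters with $\theta_T-\theta^\dagger=O(\varepsilon)$.

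**Theorem 1 (Optimal Rate).** *For all $\theta\in\Theta$ and $T\ge1$, with $\delta=|\theta-\theta^\dagger|$,*
$$
\mathrm{KL}(P^T_{\theta^\dagger}\|P^T_\theta)\le CTK(\delta),\qquad \int\sqrt{dP^T_{\theta^\dagger}\,dP^T_\theta}\le Ce^{-cTK(\delta)}. \tag{3.1}
$$
*For each $h\ne0$,*
$$
\liminf_{T\to\infty}\ \inf_{\hat\theta}\ \max_{\theta\in\{\theta^\dagger,\,\theta^\dagger+\varepsilon h\}}P_\theta\big(|\hat\theta-\theta|\ge\varepsilon|h|/2\big)>0 .
$$
*Under $P_{\theta_T}$, the error $\varepsilon^{-1}(\tilde\theta_T-\theta_T)$ has bounded moments of every order.*

Let $L_T(h)=dP^T_{\theta^\dagger+\varepsilon h}/dP^T_{\theta^\dagger}$.

**Theorem 2 (Limit Experiment).**

*(a) If $\kappa>2$, the model is LAN at $\theta^\dagger$. Its information matrix is the stationary mean $\Gamma=E[(\partial_zu\,V)^\top\partial_zu\,V]$, which is positive definite.*

*(b) Let $\kappa<2$ and $\min(m,q)=1$. Under $P_{\theta^\dagger}$, the finite-dimensional distributions of $L_T$ converge to those of a positive process $L$ with $EL(h)=1$. There is a finite measure $\mu$ on $\{(x,v)\in M\times\mathbb R^{m\times q}:|v|=1\}$ such that $E\prod_jL(h_j)^{\alpha_j}=e^{-\Phi}$, where*
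$$
\Phi=\Phi_\alpha(h_1,\dots,h_N)=\lim_{s\downarrow0}s^{-\kappa}\int\mathcal D_\alpha\big(P_{\theta^\dagger,(y,z+svh_1)},\dots,P_{\theta^\dagger,(y,z+svh_N)}\big)\,\mu(dx,dv). \tag{3.2}
$$
*The function $\Phi_\alpha$ is positively homogeneous of degree $\kappa$, and is invariant under a common translation of the $h_j$. For $h\ne0$, the variable $\log L(h)$ is non-degenerate and infinitely divisible, with no Gaussian component.*

Part (b) applies to every line through $\theta^\dagger$. Hence **LAN fails whenever $\kappa<2$, for all $m$ and $q$.**

**Remark 1.** Informally, a parameter error $\varepsilon$ displaces the hidden path by about $\varepsilon V_t$, and $V$ has tail index $\kappa$. When $\kappa<2$, the information comes from the few episodes in $[0,T]$ during which $\varepsilon V_t$ is of order one. By (3.2), $L$ is a limit of products of a Poisson number of independent likelihood ratios. Each factor belongs to the problem of estimating a slightly displaced *initial* hidden state.

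In case (a), let $L$ denote the Gaussian limit. In both cases put $\hat h=\int hL(h)dh\big/\int L(h)dh$. In case (a), $\hat h\sim\mathscr N(0,\Gamma^{-1})$.

**Theorem 3 (Efficiency).** *In either case of Theorem 2, statements (a) and (b) below hold. Statement (c) holds for every $\kappa$, $m$ and $q$.*

*(a) Under $P_{\theta_T}$, we have $\varepsilon^{-1}(\tilde\theta_T-\theta_T)\to\hat h$ in law, with convergence of all moments.*

*(b) No estimator has a smaller local asymptotic minimax risk:*
$$
\lim_{B\to\infty}\liminf_{T\to\infty}\ \inf_{\hat\theta}\sup_{|\theta-\theta^\dagger|\le B\varepsilon}\varepsilon^{-2}E_\theta|\hat\theta-\theta|^2\ \ge\ E|\hat h|^2 .
$$

*(c) Computing $\tilde\theta_T$ with an arbitrary fixed value $z_*$ in place of the true $z$ changes it by $o_P(\varepsilon)$ under $P_{\theta_T}$.*

The estimator does not use $\kappa$, so it adapts to the unknown rate.

### 3.2 High-Frequency Observation Regime

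Suppose that only $Y_{i\Delta_n}$, $0\le i\le n$, are observed, with $\Delta_n\to0$ and $T=n\Delta_n\to\infty$. Let $\mathsf B$ be the Markov kernel that joins consecutive observations by Brownian bridges with covariance $\sigma\sigma^\top$.

**Theorem 4 (Discrete Data).** *Let $k=d$ and $a=0$, and let $\sigma$ be constant. Suppose that $n\Delta_n^{1+p}\to0$ for some $p\in(0,1]$ with $p<\kappa$. Then $\|\mathsf BP^T_\theta-P^T_\theta\|_{TV}\to0$ uniformly in a neighbourhood of $\theta^\dagger$.*

*Consequently, Theorem 2 and the lower bounds of Theorems 1 and 3 hold for the sampled experiment. Computed from the interpolated path, $\tilde\theta_T$ keeps its rate and its limit law.*

For $\kappa>1$ one can take $p=1$. This is the condition $\Delta_n=o(n^{-1/2})$ used by Iguchi, Beskos and Graham (2023).

### 3.3 Case Study – Two Coupled Oscillators

**Proposition 1.** *Consider (K) with known $\sigma>0$ and $\gamma_1\ne0$. Let $\theta=(\omega,\gamma_2)$, and assume $\gamma_2>\max(0,-\gamma_1)$ on $\Theta$. Then (C1)–(C5) hold, and*
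$$
\kappa=1+\gamma_1/\gamma_2 .
$$

The optimal rate is therefore $\sqrt T$ for $\gamma_1>\gamma_2$, $\sqrt{T\log T}$ for symmetric coupling, and $T^{\gamma_2/(\gamma_1+\gamma_2)}$ for $\gamma_1<\gamma_2$. Every exponent larger than $1/2$ occurs, at every noise level.

**Remark 2.** The effect does not rely on the symmetry of (K). Let $dY=b(Z)dt+\sigma dW$ and $m=1$, with any $f$ satisfying (C1). The eigenvalue equation for $p=1$ is
$$
\tfrac12\sigma^2\partial_y^2\psi_1+\partial_y(b\psi_1)+\partial_z(f\psi_1)=\Lambda(1)\psi_1 .
$$
Integrating over $M$ gives $\Lambda(1)=0$. Under (C3)–(C5), all these models have rate $T$.

## 4. Conclusions and Future Directions

Smoothness, hypo-ellipticity and ergodicity do not suffice for a $\sqrt T$ Gaussian theory under partial observation. When smooth coordinates are hidden, the decisive quantity is the sign of $\Lambda(2)$.

We have not identified the limit experiment for $\kappa=2$, or the joint limit across directions when $\kappa<2$ and $m,q\ge2$. We have not treated non-periodic coefficients, unknown parameters in the observed equation, or hidden dynamics with a non-negative Lyapunov exponent. In particular, the generalised Langevin examples of Iguchi, Beskos and Graham lie outside our class.

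For $\kappa<2$ and $T\Delta_n^\kappa\to\infty$, we conjecture the rate $\sqrt T\,\Delta_n^{\kappa/2-1}$. It would interpolate between $\sqrt T$ and the complete-data rate $\sqrt{n/\Delta_n}$.

# Appendix

## A. Preliminaries

### A.1 Notation

For a bounded progressive process $g$, let $P^g$ be the law under which $\Xi-\int g\,dt$ is a Brownian motion. By Girsanov's theorem, on any finite or infinite horizon,
$$
d_H^2(P^g,P^{g'})\le\mathrm{KL}(P^g\|P^{g'})=\tfrac12E^g\int|g-g'|^2dt. \tag{A.1}
$$
Let $C_f$ be a Lipschitz constant of $f$ in $\theta$. A *$\delta$-orbit* for $\theta$ is an adapted Lipschitz process $Z'$ with $|\dot Z'-f(Y,Z',\theta)|\le C_f\delta$. In particular, $Z^{\theta',z'}$ is a $|\theta'-\theta|$-orbit.

We compare $Z'$ with the true hidden path $Z$ through
$$
r_t=\operatorname{dist}(Z_t,Z'_t),\qquad D_t=u(Y_t,Z'_t)-u(Y_t,Z_t).
$$
When $r_t$ is small we write $\rho_t=Z'_t-Z_t\in\mathbb R^m$. Always $|D_t|\lesssim r_t$ and $|\dot r_t|\lesssim r_t+\delta$.

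Fix a smooth periodic map $\iota$ into $\mathbb R^m$ that is the identity near $0$. For $Z'=Z^{\theta^\dagger+\varepsilon h,z}$, Taylor's formula shows that the linearisation error $\mathcal E=\iota(Z'-Z)-\varepsilon Vh$ satisfies
$$
\dot{\mathcal E}=A\mathcal E+O(r^2+\varepsilon^2),\qquad\mathcal E_0=0. \tag{A.2}
$$

### A.2 Auxiliary Results

**Lemma 1.** *Fix $\theta$ and $0<p<\kappa(\theta)$.*

*(a) $\Lambda$ is strictly convex. Hence it is negative on $(0,\kappa(\theta))$ and positive beyond. Also $E\|J_t\|^p\lesssim e^{\Lambda(p)t}$, and $J_t\to0$ exponentially fast almost surely.*

*(b) If $\dot{\mathcal E}=A\mathcal E+e$, with $\mathcal E_0=0$ and $|e|\le\delta$, then $\sup_tE|\mathcal E_t|^p\lesssim\delta^p$. In particular $\sup_tE|V_t|^p<\infty$.*

*(c) $(X,V)$ has a stationary ergodic version. It converges in law to this version, uniformly over $X_0$ and bounded $V_0$.*

*Proof.* (a) Convexity follows from Hölder's inequality. Suppose $\Lambda$ is affine on $[p_1,p_2]$, with midpoint $\bar p$, and let $H=(H_{p_1}H_{p_2})^{1/2}$. Cauchy–Schwarz gives $EH(X_1,J_1v)\le e^{\Lambda(\bar p)}H(x,v)$. Equality would make $|J_1v|$ a function of $\xi_1$, which is impossible because the pair has a density. By compactness the inequality holds with an extra factor less than one. Iterating it contradicts the definition of $\Lambda(\bar p)$. The other claims follow from the positive martingale $e^{-\Lambda(p)t}H_p(X_t,J_tv)$.

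(b) We have $|\mathcal E_t|\lesssim\delta\sum_{i=1}^{\lceil t\rceil}\|J_tJ_{i\wedge t}^{-1}\|$. Use (a), the Markov property, and Minkowski's inequality (or subadditivity if $p<1$).

(c) By (C1), $X$ satisfies Doeblin's condition. For stationary $X$, take $V_t=\int_{-\infty}^tJ_tJ_s^{-1}\partial_\theta f(X_s)ds$. Any copy of $X$ can be coupled with the stationary one at a time with uniform exponential tails. Afterwards the difference of the two copies of $V$ is propagated by $J$, so it decays exponentially. ∎

**Lemma 2.** *Let $\nu=\min(1/2,\alpha_1,\dots,\alpha_N)$. For tuples $P=(P_j)$ and $P'=(P_j')$, put $\mathsf e=\sum_jd_H^2(P_j,P'_j)$. Then*
$$
\mathcal D_\alpha(P)\lesssim\sum_{i,j}d_H^2(P_i,P_j),\qquad
|\mathcal D_\alpha(P)-\mathcal D_\alpha(P')|\lesssim\mathcal D_\alpha(P)^{1-\nu}\mathsf e^{\nu}+\mathsf e .
$$

*Proof.* Let $s$ be the vector of root densities. Then $\mathcal D_\alpha=\int g(s)$, where $g(s)=\sum\alpha_js_j^2-\prod s_j^{2\alpha_j}$. The function $g$ is homogeneous of degree two and vanishes only on the diagonal. There it is smooth away from the origin, with a non-degenerate transversal Hessian. So $g(s)\asymp\operatorname{osc}(s)^2$, where $\operatorname{osc}(s)=\max|s_i-s_j|$. This gives the first bound.

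We claim that
$$
|g(s)-g(s')|\lesssim\operatorname{osc}(s)^{2-2\nu}|s-s'|^{2\nu}+|s-s'|^2 .
$$
If $|s-s'|\ge\operatorname{osc}(s)$, both values of $g$ are $O(|s-s'|^2)$. If $|s-s'|<\operatorname{osc}(s)\le c|s|$, the gradient of $g$ is $O(\operatorname{osc}(s))$ on the segment from $s$ to $s'$. In the remaining case $|s|+|s'|\lesssim\operatorname{osc}(s)$, and we use homogeneity and the local $2\nu$-Hölder continuity of $g$. Integrating the claim and applying Hölder's inequality gives the second bound. ∎

**Lemma 3.** *Let $\theta_*\in\Theta$ and $0<p<\kappa(\theta_*)$. For $\theta$ in a neighbourhood of $\theta_*$, every $\delta$-orbit satisfies, under $P_\theta$,*
$$
Er_t^p\lesssim e^{-ct}r_0^p+\delta^p. \tag{A.3}
$$
*There is also $R$ such that, for $s\ge R\delta$, the first time $\tau$ with $r_\tau\le s$ satisfies*
$$
E\int_0^\tau r_t^p\,dt\lesssim r_0^p,\qquad E\tau\lesssim(r_0/s)^p. \tag{A.4}
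$$

*Proof.* First let $\delta=0$, and use the eigenfunction $H_p$ of $\theta_*$. The drift of $H_p(X,\rho)$ is
$$
\{\Lambda_{\theta_*}(p)+O(r+|\theta-\theta_*|)\}H_p .
$$
This is at most $-cr^p$ on a set $\{r\le\eta\}$. Hence the expected integral of $r^p$ before reaching $\eta$ is $O(r_0^p)$, and $\eta$ is reached with probability $O((r_0/\eta)^p)$. Choose $\eta_1$ so that this probability is at most $1/2$ when $r_0\le\eta_1$.

The probability of entering $\{r<\eta_1\}$ by a given time is lower semicontinuous in $(\theta,y,z,z')$. By (C3) and compactness, the expected entrance time is bounded. Summing over the geometric number of excursions gives $E\int_0^\infty r_t^pdt\lesssim r_0^p$.

We now use the argument of Datko (1972). Since $|\dot r|\lesssim r$, the last bound gives $\sup_tEr_t^p\lesssim r_0^p$. By the Markov property,
$$
t\,Er_t^p\lesssim\int_0^tEr_s^p\,ds\lesssim r_0^p .
$$
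So there is $t_1$ with $Er_t^p\le2^{-p-1}r_0^p$ for all $t\ge t_1$.

For $\delta\ge0$, compare $Z'$ over $[t,t+t_1]$ with the exact orbit started from $Z'_t$. Gronwall's lemma gives
$$
E[r_{t+t_1}^p\mid\mathcal F_t]\le\tfrac12r_t^p+C\delta^p .
$$
Iteration proves (A.3). The right side is at most $\frac34r_t^p$ when $r_t\ge R\delta$. Summing along multiples of $t_1$ proves (A.4). ∎

By compactness of $\Theta$ and Jensen's inequality, (A.3) holds on all of $\Theta$ for some exponent $p_0\in(0,2]$.

**Lemma 4** (Ibragimov and Has'minskii, 1981, Section I.5 and Theorem I.10.2). *Let $\bar L_T(h)=dP^T_{\theta_T+\varepsilon h}/dP^T_{\theta_T}$. Suppose that, for some $b>0$, all $B>0$, and all admissible $h,h'$ with $|h|,|h'|\le B$,*
$$
E|\bar L_T(h)^{1/2}-\bar L_T(h')^{1/2}|^2\le C(1+B)^C|h-h'|^b,\qquad E\bar L_T(h)^{1/2}\le Ce^{-c|h|^b}. \tag{A.5}
$$
*Then $\varepsilon^{-1}(\tilde\theta_T-\theta_T)$ has bounded moments of every order. Moreover, $\int_{|h|>B}(1+|h|)\bar L_T(h)dh\to0$ in probability as $B\to\infty$, uniformly in $T$. If the finite-dimensional distributions of $\bar L_T$ converge to those of $L$, then $\varepsilon^{-1}(\tilde\theta_T-\theta_T)\to\int hL/\int L$ in law.*

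## B. Proof of Proposition 1

Put $\varphi=Y-Z$, so that $A=-\gamma_2\cos\varphi$. On bounded time intervals, $Y$ has full support among continuous paths from $y$, and $Z$, $J$, $V$ depend continuously on $Y$. We may therefore treat $Y$ as a control. It can be moved to any value so quickly that $Z$, $J$, $V$ change arbitrarily little.

*(C1).* Use the coordinates $(y,z,l)$ with $l=\log|v|$. Modulo $\partial_y$, the first two brackets of $\partial_y$ with the drift are
$$
\gamma_2(\cos\varphi\,\partial_z+\sin\varphi\,\partial_l),\qquad\gamma_2(-\sin\varphi\,\partial_z+\cos\varphi\,\partial_l).
$$
So Hörmander's condition holds everywhere.

Holding $\varphi$ constant gives $Z$ any speed in $[\omega-\gamma_2,\omega+\gamma_2]$. Hence $X_t$ has full support for $t>\pi/\gamma_2$. The transition density $p_1$ is smooth, and $\int p_1(w,x')dw>0$ by the Feynman–Kac formula for the adjoint operator. Thus $p_1(\cdot,x')$ is positive on some open set, and $p_{t+1}(x,x')>0$ for all $x,x'$.

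*(C2).* With $\gamma=\gamma_1+\gamma_2$, we have $d\varphi=-(\gamma\sin\varphi+\omega)dt+\sigma dW$. The invariant density $\pi>0$ on the circle solves $\frac12\sigma^2\pi''+((\gamma\sin\varphi+\omega)\pi)'=0$. Let $\psi$ be the reflection of this density about the angle $90^\circ$. The reflection preserves $\sin\varphi$ and reverses the signs of $\cos\varphi$ and $\partial_\varphi$. Therefore
$$
\tfrac12\sigma^2\psi''-(\gamma\sin\varphi+\omega)\psi'+(\gamma/\gamma_2)A\,\psi=0 .
$$
Since $\psi>0$, this gives $\Lambda(\gamma/\gamma_2)=0$.

*(C3).* Keep $Y$ at the midpoint of the shorter arc between $Z$ and $Z'$. Then $\dot r=-2\gamma_2\sin(r/2)$, so $r\to0$.

*(C4).* Equality of two laws forces $\sin(Z_t-Y_t)=\sin(Z'_t-Y_t)$ along every control. Fast changes of $Y$ give $Z_t=Z'_t$ for all $t$. Hence $z=z'$. The two hidden drifts then agree for all $\varphi$, so $\theta=\theta'$.

*(C5).* Hold $\varphi$ at a value with $\cos\varphi<0$. Then $Vw$ solves a linear equation with the repelling equilibrium $(w_1+w_2\sin\varphi)/(\gamma_2\cos\varphi)$. For $w\ne0$ this is not constant in $\varphi$. So, from any initial value, $|Vw|$ exceeds any given bound with positive probability. Its stationary law is therefore unbounded. ∎

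## C. Proof of Main Results

### C.1 Proof of Theorem 1 – Optimal Rate

Fix $0<\zeta<\min(1,\kappa,p_0/4)$. The key estimate is the following, proved in Section D.1.

**Lemma 5.** *There are $\delta_0,s_0,R_0>0$ such that the following hold for $0<\delta\le\delta_0$ and all initial states.*

*(a) If $|\theta-\theta^\dagger|\le\delta^\zeta$, every $\delta$-orbit satisfies, under $P_\theta$ and for all $s,T>0$,*
$$
E\int_0^T1\{r_t>s\}dt\le Cs^{-\kappa}(r_0^\kappa+\delta^\kappa T).
$$

*(b) If $Z'=Z^{\theta',z'}$ with $|\theta'-\theta^\dagger|=\delta$, then, under $P_{\theta^\dagger}$ and for $R_0\delta\le s\le s_0$,*
$$
E\int_0^T1\{r_t>s\}dt\ge cT(\delta/s)^\kappa-1 .
$$

#### Step 1. Upper bounds

Integrate (a) against $2s\,ds$, using the trivial bound $T$ for $s\le\delta$. This gives
$$
E\int_0^Tr_t^2dt\lesssim TK(\delta)\qquad\text{if }r_0=0. \tag{C.1}
$$
With (A.1) this proves the first bound in (3.1), which is trivial for $\delta>\delta_0$.

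From a general start, first wait until $r\le R\delta$. By (A.4) this contributes $O(1)$, so
$$
E\int_0^Tr_t^2dt\lesssim1+TK(\delta). \tag{C.2}
$$
If $\kappa<2$, integrating (a) over all $s$ gives
$$
E\int_0^Tr_t^2dt\lesssim r_0^\kappa+\delta^\kappa T. \tag{C.3}
$$
For $\theta=\theta^\dagger$, we may let $\delta\downarrow0$ in (a) and in (C.3).

#### Step 2. Exponential separation

Let $Z'=Z^{\theta,z'}$ with $\delta=|\theta-\theta^\dagger|\le\delta_0$, and work under $P_{\theta^\dagger}$. There is $t_*>t_0$ such that
$$
E\int_0^{t_*}|D_t|^2dt\ge cr_0^2-C\delta^2. \tag{C.4}
$$
By Gronwall's lemma it suffices to check this for $\delta=0$. For $r_0$ bounded below, it follows from (C4) and compactness. For small $r_0$ we have $D_t=\partial_zu(X_t)J_t\rho_0+O(r_0^2)$. Here $\partial_zu\not\equiv0$ by (C4), and $\xi_{t_0}$ has a positive density. So (C.4) again follows by compactness.

Put $\ell=C_*/K(\delta)$ and $S=\int_0^{\ell+t_*}|D|^2dt$. Take $R_1\ge R_0$ large, and decrease $\delta_0$ if necessary. By (C.4), the Markov property and Lemma 5(b),
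$$
ES\ge cE\int_0^\ell r_t^21\{r_t>R_1\delta\}dt\ge c\int_{R_1\delta}^{s_0}2s\{c\ell(\delta/s)^\kappa-1\}ds\ge c\,\ell K(\delta)-C .
$$
For large $C_*$ this is at least $1$. By (C.2), $ES\le C$ from every initial state. The Markov property then gives $ES^2\le2C^2$. By the Paley–Zygmund inequality, $P(S\ge c_1)\ge c_1$ for some $c_1>0$.

The Hellinger affinity over this block equals $\bar Ee^{-S/8}$, where $\bar P$ has the average of the two drifts. Stop when $\int|D|^2$ reaches a small level $c_2\le c_1$. Then (A.1) and Pinsker's inequality give $\bar P(S\ge c_2)\ge c_1/2$. Hence the affinity over one block is at most $1-c$, for all initial states $(y,z,z')$.

For $\delta>\delta_0$, (C4) and compactness give the same conclusion on a block of fixed length. Multiplying over blocks proves the second bound in (3.1).

#### Step 3. The estimator

The lower bound follows from (3.1) and Le Cam's two-point argument. It remains to check (A.5).

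Consider two parameters at distance $\delta=\varepsilon|h-h'|$, both within $C\varepsilon(1+B)$ of $\theta^\dagger$. There are three cases.

- If $\delta>\delta_0$, then $d_H^2\le2\lesssim|h-h'|$.
- If $\delta\le\delta_0$ and $C\varepsilon(1+B)\le\delta^\zeta$, then (C.1) gives $d_H^2\lesssim TK(\varepsilon|h-h'|)$.
- Otherwise $\delta^\zeta<C\varepsilon(1+B)$. By (A.3), $d_H^2\lesssim T\delta^{p_0}\lesssim T\{\varepsilon(1+B)\}^{p_0/2\zeta}|h-h'|^{p_0/2}$. Also $T\varepsilon^{p_0/2\zeta}\lesssim T\varepsilon^2\lesssim1$.

Each case gives the first bound in (A.5).

For the second bound, let $\delta=|\theta-\theta^\dagger|\ge C_1\varepsilon$ with $C_1$ large. On a block from Step 2, (C.1) shows that the laws for $\theta_T$ and $\theta^\dagger$, started from the same state, are close in $d_H$. By the triangle inequality, the block affinity between $\theta_T$ and $\theta$ is at most $1-c$ for all initial states. So the total affinity is at most $Ce^{-cTK(\delta)}$. In all three regimes, $TK(\varepsilon|h|)\ge c|h|^{\min(\kappa,1)}$ for $|h|\ge1$. Lemma 4 completes the proof. ∎

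### C.2 Proof of Theorem 2 – Limit Experiment

**Part (a).** Take $Z'=Z^{\theta^\dagger+\varepsilon h,z}$ and $2<p<\kappa$. By (A.3), $\sup_tEr_t^p\lesssim\varepsilon^p$. Variation of constants in (A.2), with Lemma 1(a) for the exponent $1$, gives $\sup_tE|\mathcal E_t|\lesssim\varepsilon^2$.

Thus $\varepsilon^{-1}D_t-\partial_zu(X_t)V_th$ tends to zero in $L^1$ and is bounded in $L^p$. It therefore tends to zero in $L^2$, uniformly in $t$. Now
$$
\log L_T(h)=\int_0^TD_t^\top dW_t-\tfrac12\int_0^T|D_t|^2dt .
$$
The ergodic theorem, the coupling in Lemma 1(c) and the martingale central limit theorem give LAN. The limiting affinity is $\exp(-h^\top\Gamma h/8)$, so (3.1) forces $\Gamma>0$.

**Part (b).** Fix $\alpha$ and $h_1,\dots,h_N$, and put $\theta_j=\theta^\dagger+\varepsilon h_j$. For $v\in\mathbb R^{m\times q}$ define
$$
G(x,v)=\mathcal D_\alpha\big(P_{\theta^\dagger,(y,z+vh_1)},\dots,P_{\theta^\dagger,(y,z+vh_N)}\big).
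$$
The next two lemmas are proved in Sections D.2 and D.3.

**Lemma 6.** *As $s\downarrow0$, we have $s^{-\kappa}G(x,sv)\to F(x,v)$ uniformly in $x$ and $|v|\le1$. The limit is continuous, is homogeneous of degree $\kappa$ in $v$, and satisfies*
$$
F(x,v)=EF(X_1,J_1v),\qquad|F(x,v)-F(x,v')|\lesssim|v|^{\kappa(1-\nu)}|v-v'|^{\kappa\nu}+|v-v'|^\kappa. \tag{C.5}
$$

**Lemma 7.** *Along integers $t$, we have $E|V_t|^\kappa=O(t)$, and $\Phi=\lim_tt^{-1}EF(X_t,V_t)$ exists. Let $b=\kappa(2-\kappa)/16$ and $\ell=\lceil\varepsilon^{-b}\rceil$. Then, uniformly in $x$,*
$$
\mathcal D_\alpha(P^\ell_{\theta_1,x},\dots,P^\ell_{\theta_N,x})=\ell\varepsilon^\kappa\{\Phi+o(1)\}.
$$

#### Step 1. Resetting the hidden state

Write $Z=Z^{\theta^\dagger,z}$ and $Z^j=Z^{\theta_j,z}$. Let $\tilde Z^j$ follow the equation with parameter $\theta_j$, but reset it to $Z$ at every multiple of $\ell$. Let $\tilde P_j$ be the law with drift $u(Y,\tilde Z^j)$.

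Fix $p\in(\kappa-b,\kappa)$. Under $P_{\theta_j}$, the path $Z$ is an $O(\varepsilon)$-orbit. So (A.3) gives $E\operatorname{dist}(Z_t,Z^j_t)^p\lesssim\varepsilon^p$. Within each block, $\tilde Z^j$ is an exact orbit for $\theta_j$. A second use of (A.3) gives
$$
\mathrm{KL}(P^T_{\theta_j}\|\tilde P_j^T)\lesssim(T/\ell)\,\varepsilon^p\lesssim\varepsilon^{p-\kappa+b}\to0 .
$$

#### Step 2. Convergence

Given the past, all the laws $\tilde P_j$ start each block from the same state. Condition successively on the blocks and apply Lemma 7. The last incomplete block contributes $O(\ell\varepsilon^\kappa)=o(1)$. Since $T\varepsilon^\kappa=1$, we obtain $1-\mathcal D_\alpha(\tilde P^T_1,\dots,\tilde P_N^T)\to e^{-\Phi}$. By Step 1 and Lemma 2,
$$
E\prod_jL_T(h_j)^{\alpha_j}\to e^{-\Phi}.
$$

By (C.1), the divergences between $P^T_{\theta^\dagger}$ and $P^T_{\theta_j}$ are bounded in both directions. Hence $\log L_T(h)$ is tight and $L_T(h)$ is uniformly integrable. Take $h_1=0$. The last display then determines the joint Laplace transform of any limit of $(\log L_T(h_j))_{j\ge2}$ on an open set. This proves convergence to a positive process $L$ with $EL(h)=1$.

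Let $\mu$ be a weak limit point of the bounded measures $g\mapsto t^{-1}E[|V_t|^\kappa g(X_t,V_t/|V_t|)]$. These measures do not depend on $\alpha$ or the $h_j$, and $\Phi=\int F\,d\mu$. This is (3.2).

Multiplying all $h_j$ by a positive constant rescales $v$, which gives homogeneity. Adding $w$ to all $h_j$ replaces $G(x,sv)$ by $G((y,z+svw),sv)$. The limit is unchanged, because the convergence in Lemma 6 is uniform and $F$ is continuous.

#### Step 3. Absence of a Gaussian component

Fix $h\ne0$. Under $P_{\theta^\dagger,x}$, let $\lambda$ be the log-likelihood ratio of $P_{\theta^\dagger,(y,z+svh)}$ on the infinite horizon. These two laws are equivalent by (C.3). Put
$$
\Pi_s=s^{-\kappa}\int\mathrm{Law}(\lambda)\,\mu(dx,dv).
$$
By (3.2), the compound Poisson laws with Lévy measures $\Pi_s$ converge to the law of $\log L(h)$. This law is therefore infinitely divisible. Its Gaussian variance is
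$$
\lim_{\eta\downarrow0}\limsup_{s\downarrow0}\int_{|l|\le\eta}l^2\,\Pi_s(dl)
$$
(Sato, 1999, Theorem 8.7).

Let $\tau$ be the first time that the two hidden paths are $\eta$ apart, and put $S=\int_0^\tau|D|^2dt$. After $\tau$, the distance stays above $c\eta$ for unit time. So Lemma 5(a) with $\delta\downarrow0$ gives
$$
P(\tau<\infty)\lesssim(s/\eta)^\kappa,\qquad ES\lesssim\eta^{2-\kappa}s^\kappa .
$$
The Markov property gives $ES^2\lesssim ES$. Hence the log-likelihood ratio stopped at $\tau$ has second moment $O(\eta^{2-\kappa}s^\kappa)$. It follows that
$$
\int_{|l|\le\eta}l^2\,\Pi_s(dl)\lesssim\eta^{2-\kappa}+\eta^2\eta^{-\kappa},
$$
which tends to zero with $\eta$.

Finally, (3.1) and homogeneity give $EL(h)^{1/2}\le e^{-c|h|^\kappa}<1$. As $EL(h)=1$, the law is non-degenerate. ∎

### C.3 Proof of Theorem 3 – Efficiency

(a) In both cases the limits of the transforms $E\prod_jL_T(h_j)^{\alpha_j}$ are translation invariant. By (A.5) and Lemma 2, the convergence is locally uniform in the $h_j$. So the finite-dimensional distributions of $\bar L_T$ under $P_{\theta_T}$ also converge to those of $L$. Apply Lemma 4.

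(b) We use the classical argument for Pitman estimators (see Strasser, 1982). The maximal risk over $|h|\le B$ is at least the Bayes risk for the uniform prior on that ball. Under $P_{\theta^\dagger+\varepsilon h}$, the rescaled error of the corresponding posterior mean converges in law to
$$
\int_{|h+h'|\le B}h'L(h')\,dh'\Big/\int_{|h+h'|\le B}L(h')\,dh' .
$$
These errors are bounded by $2B$, so their second moments converge. Put $h=Bw$ with $|w|<1$, and let $B\to\infty$. The displayed ratio tends to $\hat h$, and Fatou's lemma gives the claim.

(c) By contiguity we may work under $P_{\theta^\dagger,(y,z)}$. Let $L_T^*$ be the ratio process computed with $z_*$, and put $\mathscr R_t(\theta)=\mathscr L_t(\theta,z_*)/\mathscr L_t(\theta,z)$. Then
$$
L_T^*(h)/L_T(h)=\mathscr R_T(\theta^\dagger+\varepsilon h)/\mathscr R_T(\theta^\dagger).
$$
For fixed $t$, the corresponding ratio at time $t$ tends to one. By (A.3), $\mathscr R_T(\theta)/\mathscr R_t(\theta)\to1$ in $P_{\theta,(y,z)}$-probability as $t\to\infty$. This is uniform in $T\ge t$ and in $\theta$. Contiguity therefore gives $L_T^*(h)/L_T(h)\to1$ in probability.

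By (A.5) and Lemma 4, the integrals defining each estimator are approximated in probability by finite Riemann sums, and the denominators are bounded away from zero in probability. For $L_T^*$ this holds under $P_{\theta^\dagger,(y,z_*)}$. It also holds under $P_{\theta^\dagger,(y,z)}$, since the divergence between these two laws is finite by (A.3). The two estimators thus differ by $o_P(\varepsilon)$. ∎

### C.4 Proof of Theorem 4 – Discrete Data

Write $t_i=i\Delta_n$. Let $\hat Z$ be the Euler polygon with slope $f(Y_{t_i},\hat Z_{t_i},\theta)$ on $[t_i,t_{i+1})$. Let $\hat P$ be the law with drift $u(Y_{t_i},\hat Z_{t_i})$ on that interval. As in Milstein and Nussbaum (1998), the path under $\hat P$, given the samples, consists of Brownian bridges. Hence $\mathsf B\hat P=\hat P$, and it suffices to bound $\mathrm{KL}(P^T_\theta\|\hat P^T)$.

Take a block of bounded length, made of whole steps and longer than the contraction time in the proof of Lemma 3. Let $Z'$ be the exact orbit started from $\hat Z$ at the beginning of the block.

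By Itô's formula, the time integral of $f(Y_s,Z'_s,\theta)-f(Y_{t_i},Z'_{t_i},\theta)$ over the block is $O(\Delta_n)$ plus a martingale with quadratic variation $O(\Delta_n^2)$. By Doob's inequality and Gronwall's lemma, $\sup|\hat Z-Z'|$ over the block has conditional $L^2$ norm $O(\Delta_n)$.

The recursion in the proof of Lemma 3 now gives $\sup_tE\operatorname{dist}(Z_t,\hat Z_t)^p\lesssim\Delta_n^p$, uniformly for $\theta$ near $\theta^\dagger$. By (A.1),
$$
\mathrm{KL}(P^T_\theta\|\hat P^T)\lesssim T(\Delta_n+\Delta_n^p)\lesssim n\Delta_n^{1+p}\to0 .
$$
The sampled and continuous experiments are therefore asymptotically equivalent near $\theta^\dagger$, and the remaining assertions follow. ∎

## D. Proof of Technical Results

### D.1 Proof of Lemma 5

Use the eigenfunctions of $\theta^\dagger$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On $\{r\le\eta\}$, set $U_p=\chi(r/\delta)H_p(X,\rho)$, and write $\mathcal GU_p$ for its Itô drift.

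We have $\dot\rho=A\rho+O(r^2+\delta^\zeta r+\delta)$, with $A$ evaluated at $\theta^\dagger$. Therefore $\mathcal GU_p=O(\delta^p)$ for $r\le2\delta$, and
$$
\mathcal GU_p=\{\Lambda(p)+O(r+\delta^\zeta+\delta/r)\}U_p\qquad\text{for }r\ge2\delta .
$$
Put $Q=U_{\kappa+\zeta}-\delta^\zeta U_{\kappa-\zeta}$, and recall that $\Lambda(\kappa-\zeta)<0=\Lambda(\kappa)<\Lambda(\kappa+\zeta)$. Choose $\eta$ and $\delta_0$ small and $R$ large, with $R$ also valid in (A.4). On $\{R\delta\le r\le\eta\}$ we then have
$$
\mathcal GQ\ge cr^\kappa\{r^\zeta+(\delta/r)^\zeta\}\ge|\mathcal GU_\kappa|,\qquad|Q|\le\tfrac12U_\kappa .
$$
For the middle inequality, note that $\delta^\zeta=r^\zeta(\delta/r)^\zeta$. Two facts follow.

- On $\{r\le\eta\}$, we have $0\le U_\kappa-Q\le Cr^\kappa$ and $\mathcal G(U_\kappa-Q)\le C\delta^\kappa$.
- On $\{R\delta\le r\le\eta\}$, both $U_\kappa\pm Q$ are comparable to $r^\kappa$, and $\mathcal G(U_\kappa+Q)\ge0$.

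Let $\tau_s$ be the first time that $r\ge s$, and fix some $p\in(0,\kappa)$.

**Proof of (a).** For $R\delta\le s\le\eta$, optional stopping of $U_\kappa-Q$ gives
$$
P(\tau_s\le T)\le C_1s^{-\kappa}\{r_0^\kappa+\delta^\kappa E(\tau_s\wedge T)\}. \tag{D.1}
$$
This is trivial when $r_0\ge s$. Choose $B$ with $C_1B^{-\kappa}\le\frac12$, and let $BR\delta\le s\le\eta$.

Let $\mathcal N$ count the visits to $\{r\ge s\}$ before time $T$. A new visit is counted only after a return to $\{r\le s/B\}$. Each upcrossing takes a time bounded below, so $\mathcal N$ is bounded. Apply (D.1) at time zero and at each return, and sum:
$$
E\mathcal N\le C_1s^{-\kappa}(r_0^\kappa+\delta^\kappa T)+\tfrac12E\mathcal N .
$$
By (A.4), each return takes a conditional expected time $O(1)$. If $r_0>s$, the first return takes an expected time $O((r_0/s)^p)=O((r_0/s)^\kappa)$. This proves (a) in the stated range of $s$. For $s<BR\delta$ the bound is trivial, and for $s>\eta$ it follows from the case $s=\eta$.

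**Proof of (b).** Take $R'$ much larger than $R$, and let $R'\delta\le s\le\eta$. We claim that, from every initial state,
$$
E\tau_s\lesssim(s/\delta)^\kappa. \tag{D.2}
$$

First suppose $r_0\le R'\delta$, and put $w=(\theta'-\theta^\dagger)/\delta$. On bounded time intervals, $\rho_t/\delta=V_tw+O(\delta)$, where now $V_0w=\rho_0/\delta$. By (C5), Lemma 1(c) and compactness in $w$, there is $t_2$ such that $P(|V_{t_2}w|>R'+1)\ge c$, uniformly in $w$ and in the initial state. So the expected time to reach $R'\delta$ is bounded.

Next suppose $r_0=R'\delta$. By (A.4), the expected exit time from $(R\delta,s)$ is bounded. Optional stopping of $U_\kappa+Q$ gives
$$
c(R'\delta)^\kappa\le C(R\delta)^\kappa+Cs^\kappa P(\text{exit at }s).
$$
For $R'$ large, the exit is at $s$ with probability at least $c(\delta/s)^\kappa$.

Finally, if $R'\delta<r_0<s$, then (A.4) bounds the expected time to reach $R'\delta$ by $C(s/\delta)^p$. Repeating the trials from level $R'\delta$ proves (D.2).

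Call a cycle the wait for $\{r\ge s\}$, followed by one unit of time. During that unit $r>s/C_2$, because $|\dot r|\lesssim r+\delta$ and $R'$ is large. By (D.2) and Wald's inequality, the expected number of cycles completed by time $T$ is at least $cT(\delta/s)^\kappa-1$. Renaming $s/C_2$ as $s$ proves (b). ∎

### D.2 Proof of Lemma 6

By (C.3) and (A.1),
$$
\mathrm{KL}(P_{\theta^\dagger,(y,z)}\|P_{\theta^\dagger,(y,z')})\lesssim\operatorname{dist}(z,z')^\kappa. \tag{D.3}
$$
Lemma 2 then shows that $G(x,v)\lesssim|v|^\kappa$, and that $G$ satisfies the inequality in (C.5).

**Approximate harmonicity.** Let $\tau\le1$ be a stopping time and $|v|\le1$. Let $P'_j$ agree with $P_{\theta^\dagger,x}$ up to $\tau$, and then continue from the hidden state $Z_\tau+J_\tau vh_j$. These laws coincide on $\mathcal F_\tau$, so $\mathcal D_\alpha(P')=EG(X_\tau,J_\tau v)$.

Compare $P'_j$ with $P_{\theta^\dagger,(y,z+vh_j)}$. Before $\tau$ the drifts differ by $O(|v|)$, and at $\tau$ the hidden states differ by $O(|v|^2)$. By (D.3), the divergence is $O(|v|^2+|v|^{2\kappa})$. Lemma 2 gives
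$$
G(x,v)=EG(X_\tau,J_\tau v)+O(|v|^{\kappa+\beta}),\qquad\beta=\nu\{\min(2,2\kappa)-\kappa\}>0. \tag{D.4}
$$

**Passage to a fixed level.** If $q=1$, then $v$ is a vector. If $m=1$, then $v$ is a row whose direction is preserved by $J$, and we keep that direction fixed. In both cases $(X_t,J_tv)$ is described by $\xi_t$ and $|J_tv|$, and $H_p$ is defined as before.

Let $|v|<s\le1$, and let $\tau$ now be the first time that $|J_tv|=s$. Iterate (D.4) along the times $i\wedge\tau$, $i\in\mathbb N$. Since $\Lambda(\kappa+\beta)>0$ and $H_\kappa(X_t,J_tv)$ is a martingale,
$$
E\int_0^{i\wedge\tau}|J_tv|^{\kappa+\beta}dt\lesssim EH_{\kappa+\beta}(X_{i\wedge\tau},J_{i\wedge\tau}v)\lesssim s^\beta|v|^\kappa .
$$
The accumulated error in (D.4) has the same bound. Let $i\to\infty$ and use $J_t\to0$ to get
$$
G(x,v)=E[G(X_\tau,J_\tau v);\,\tau<\infty]+O(s^\beta|v|^\kappa). \tag{D.5}
$$

For $l>0$, let $\sigma_l$ be the first time that $S_t=\log(|J_tv|/|v|)$ reaches $l$. Define
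$$
\mathsf K_l(\xi,d\xi')=e^{\kappa l}\,\frac{\psi_\kappa(\xi')}{\psi_\kappa(\xi)}\,P_\xi(\sigma_l<\infty,\ \xi_{\sigma_l}\in d\xi').
$$
Optional stopping shows that $\mathsf K_l$ is a probability kernel. By the strong Markov property, these kernels form a semigroup in $l$. Let $g_s(\xi)$ be the value of $G/H_\kappa$ at $|v|=s$. Then $g_s$ is bounded uniformly in $s$, and (D.5) reads
$$
g_{s'}=\mathsf K_{\log(s/s')}\,g_s+O(s^\beta),\qquad s'<s. \tag{D.6}
$$

**Doeblin's condition.** By (C1), the pair $(\xi_{t_0},S_{t_0})$ has a continuous density, whose $\xi$-marginal is positive. Hence there are an open set $O$ and an interval $I$ such that this density is bounded below on $O\times I$, for all starting points in $O$. By iteration, the same holds at a later time with an arbitrarily long interval in place of $I$.

From any starting point, $\xi_{t_0}\in O$ with probability at least $c$, and $|S_{t_0}|\le Ct_0$. So at some fixed time $t$, the laws of $(\xi_t,S_t)$ have a common non-zero minorant. Since $S$ is bounded on $[0,t]$, the kernel $\mathsf K_l$ satisfies Doeblin's condition for large $l$. Therefore $\mathsf K_l(\xi,\cdot)$ converges in total variation as $l\to\infty$, uniformly in $\xi$, to a single law.

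By (D.6), for small $s'$ the function $g_{s'}$ is within $O(s^\beta)+o(1)$ of a constant. As $s$ is arbitrary, $g_{s'}$ converges uniformly to a constant. When $m=1$, this constant depends on the direction of $v$, and all the estimates are uniform in that direction.

So $F$ equals $H_\kappa$ times this constant. Both statements in (C.5) pass to the limit, and they give continuity of $F$. ∎

### D.3 Proof of Lemma 7

Fix $p\in(\kappa-b,\kappa)$ and put $R=\varepsilon^{-(2-\kappa)/8}$. Since $p>7\kappa/8$,
$$
\ell R^{-p}\to0,\qquad\ell(\varepsilon R^2)^p\to0,\qquad\varepsilon^2R^2=o(\varepsilon^\kappa),\qquad\varepsilon^p=o(\ell\varepsilon^\kappa). \tag{D.7}
$$
All estimates below are uniform in $x$.

**A stopping time.** Let $Z^j=Z^{\theta_j,z}$, with linearisation error $\mathcal E^j$ as in (A.2). Let $\tau$ be the minimum of $\ell$ and the first integer at which $|V|\ge R$ or $\max_j|\mathcal E^j|\ge\varepsilon$.

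Induction over unit intervals gives, on $[0,\tau]$,
$$
\operatorname{dist}(Z^j,Z)\lesssim\varepsilon R,\qquad|V|\lesssim R,\qquad|\mathcal E^j|\lesssim\varepsilon .
$$
In particular $\iota$ acts as the identity there, and the forcing in (A.2) is $O(\varepsilon^2R^2)$. Lemma 1(b), Markov's inequality and (D.7) give
$$
P(\tau<\ell)\lesssim\ell R^{-p}+\ell(\varepsilon R^2)^p\to0. \tag{D.8}
$$

**Reduction to an initial-value problem.** Define $\bar Z^j$ to equal $Z$ before $\tau$. From time $\tau$ on, let it be the exact $\theta^\dagger$-orbit started at $Z_\tau+\varepsilon V_\tau h_j$. Let $P'_j$ be the law with drift $u(Y,\bar Z^j)$. Let $P''_j$ be the law with drift $u(Y,Z^j)$ on $[0,\ell]$ and $u(Y,Z)$ afterwards. Then
$$
\mathcal D_\alpha(P')=EG(X_\tau,\varepsilon V_\tau),\qquad\mathcal D_\alpha(P'')=\mathcal D_\alpha(P^\ell_{\theta_1,x},\dots,P^\ell_{\theta_N,x}).
$$
We compute $\mathrm{KL}(P'_j\|P''_j)$ from (A.1). Under $P'_j$, the pair $(Y,\bar Z^j)$ is a $\theta^\dagger$-diffusion both before and after $\tau$.

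- The interval $[0,\tau]$ contributes $O(\ell\varepsilon^2R^2)$.
- On $[\tau,\ell]$, the path $Z^j$ is an $O(\varepsilon)$-orbit, at initial distance $|\mathcal E^j_\tau|\lesssim\varepsilon$ from $\bar Z^j$. By (C.3), the contribution is $O(\varepsilon^\kappa+\ell\varepsilon^\kappa P(\tau<\ell))$.
- On $[\ell,\infty)$, both $Z$ and $\bar Z^j$ are exact orbits. By (A.3) and Lemma 1(b), the contribution is at most
$$
C\varepsilon^pE[e^{-c(\ell-\tau)}|V_\tau|^p]\le C\varepsilon^p\sum_{i\le\ell}e^{-c(\ell-i)}E|V_i|^p\lesssim\varepsilon^p .
$$

By (D.7) and (D.8),
$$
\mathrm{KL}(P'_j\|P''_j)=o(\ell\varepsilon^\kappa). \tag{D.9}
$$

**The constant.** Following Goldie (1991), let $\phi(x,v)=E_{x,v}F(X_1,V_1)-F(x,v)$, where $V$ starts at $v$. We have $V_1=J_1v+O(1)$. So (C.5) shows that $\phi$ is continuous, with $|\phi(x,v)|\lesssim(1+|v|)^{\kappa(1-\nu)}$.

By Lemma 1(b), the variables $\phi(X_i,V_i)$ are bounded in $L^{p'}$ for some $p'>1$. By Lemma 1(c), their means converge to the stationary mean, which we call $\Phi$. Telescoping gives $t^{-1}EF(X_t,V_t)\to\Phi$. With (D.8) and Hölder's inequality, it also gives
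$$
EF(X_\tau,V_\tau)=E\sum_{i<\tau}\phi(X_i,V_i)=\ell\{\Phi+o(1)\}.
$$
The function $H_\kappa$ also satisfies (C.5). The same argument therefore gives $E|V_t|^\kappa=O(t)$ and $E|V_\tau|^\kappa=O(\ell)$.

Since $\varepsilon|V_\tau|\lesssim\varepsilon R\to0$, Lemma 6 yields
$$
\mathcal D_\alpha(P')=\varepsilon^\kappa\{EF(X_\tau,V_\tau)+o(E|V_\tau|^\kappa)\}=\ell\varepsilon^\kappa\{\Phi+o(1)\}.
$$
By (D.9) and Lemma 2, $\mathcal D_\alpha(P'')$ has the same expansion. ∎
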